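\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Smooth expanders of the harmonic map flow]{Existence and non-existence of smooth expanders of the harmonic map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed targets for which the harmonic map flow smooths out every null-homotopic conical singularity in every dimension. They are exactly the targets into which all energy minimizing maps are smooth, and in particular they are aspherical. For maps from $\R^n$ to the round sphere $\Sp^k$, with $n\ge3$, $k\ge2$ and $(n,k)\neq(3,2)$, smooth expanders always exist if and only if $n\le\min\{k,6\}$. The main step is the construction of open sets of null-homotopic cones, of arbitrarily small energy, from which every suitable weak solution is singular at every positive time.
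\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge3$ and let $N\subset\R^m$ be a closed connected Riemannian manifold with second fundamental form $A$. The subject of this paper is the harmonic map flow
\begin{equation}\label{flow}
\partial_tu=\Delta u+A(u)(\nabla u,\nabla u)\quad\text{on }\R^n\times(0,T),\qquad u|_{t=0}=u_0,
\end{equation}
started from a cone $u_0(x)=\varphi(x/|x|)$. We call $\varphi\in H^1(\Sp^{n-1},N)$ the link of the cone. Since $u_0$ is unchanged by dilations, one looks for expanders, that is, solutions $u(x,t)=U(x/\sqrt t)$. Their profiles solve
\begin{equation}\label{static}
\Delta U+\tfrac12\,x\cdot\nabla U+A(U)(\nabla U,\nabla U)=0 .
\end{equation}

We say that a \emph{smooth solution comes out of $\varphi$} if, for some $T\in(0,\infty)$, there is a smooth solution $u$ of the flow on $\R^n\times(0,T)$ with two properties: $u(t)\to u_0$ in $H^1_{loc}$ as $t\to0$, and $\sup_t\int_{B(0,R)}|\nabla u(t)|^2$ grows at most polynomially in $R$. For an expander the second property follows from the first. If $\varphi$ is smooth, such a solution can exist only if $\varphi$ is null-homotopic, by Corollary \ref{coro-close}.

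Deruelle and Lamm \cite{DL} proved that a weak expander comes out of every null-homotopic Lipschitz link when $N$ is a hypersurface. Their solution attains $u_0$ in $H^1_{loc}$, and its profile is smooth off a compact set of finite $(n-2)$-dimensional measure. One of their motivations was to use expanders to smooth out singularities, and their model was the theorem of Jia and \v Sver\'ak \cite{JS}, which produces \emph{smooth} expanders of the Navier--Stokes equations for large data. This leaves open whether the singular set can be removed once the topological obstruction vanishes. Our main result identifies the targets for which it can.

We call $N$ \emph{$n$-regular} if every energy minimizing map from a Riemannian $n$-manifold into $N$ is smooth in the interior.

\begin{theo}\label{main}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For every $n\ge3$, a smooth expander comes out of every smooth null-homotopic map $\Sp^{n-1}\to N$.
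\item For every $n\ge3$, a smooth solution, not necessarily self-similar, comes out of every such map.
\item $N$ is $n$-regular for every $n$.
\end{enumerate}
If they hold, then $N$ is aspherical.
\end{theo}

There is also a characterization in each fixed dimension.

\begin{theo}\label{fixed}
Let $n\ge3$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\pi_2(N)=0$ and, for $3\le j\le n$, a smooth expander comes out of every smooth null-homotopic map $\Sp^{j-1}\to N$.
\item There are constants $C(R,E)$ such that every smooth null-homotopic $\varphi:\Sp^{n-1}\to N$ with $\int|\nabla\varphi|^2\le E$ has a smooth expander satisfying $\sup_{B(0,R)}|\nabla U|\le C(R,E)$ for all $R$.
\item $N$ is $n$-regular.
\end{enumerate}
\end{theo}

For round spheres the answer is explicit.

\begin{theo}\label{spheres}
Let $n\ge3$, $k\ge2$ and $(n,k)\ne(3,2)$. A smooth expander comes out of every smooth null-homotopic map $\Sp^{n-1}\to\Sp^k$ if and only if
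$$n\le\min\{k,6\}.$$
If $n>\min\{k,6\}$, there is such a map out of which no smooth solution comes at all.
\end{theo}

We do not settle the pair $(n,k)=(3,2)$. Theorem \ref{fixed} shows that the estimates in (b) are false there, but smooth expanders may still exist for every link of degree zero. The corresponding Dirichlet problem on the Euclidean ball has recently been solved by Tao, Zhou and Zou \cite{TZZ}. For other targets smoothing does fail in dimension three: Proposition \ref{cigar} gives an example with values in a convex real-analytic hypersurface of $\R^4$.

The principal ingredient in these theorems is an obstruction that the homotopy class of the link does not detect. It applies to all suitable weak solutions, see Definition \ref{suitable}. We write $\Sing_t(u)$ for the set of $x$ such that $u$ is not smooth near $(x,t)$.

\begin{theo}\label{obstruction}
Assume that $\pi_j(N)\neq0$ for some $j$ with $3\le j\le n-1$. Then there is a set $\mathcal S\subset C^\infty(\Sp^{n-1},N)$, which is $C^1$-open and is $H^1$-dense in every homotopy class, such that every suitable solution coming out of a link in $\mathcal S$ satisfies
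$$\mathcal H^{n-1-j}(\Sing_t(u))>0\qquad\text{for all }t\in(0,T).$$
\end{theo}

In particular $\mathcal S$ contains null-homotopic links of arbitrarily small energy. For these links the weak expanders of \cite{DL} are singular, and no other construction can give smooth ones.

The idea of the proof is to concentrate a nontrivial element of $\pi_j(N)$ in an $\varepsilon$-tube around a submanifold of codimension $j$ of the link. The submanifold bounds, so the homotopy class is unchanged, and the energy cost is of order $\varepsilon^{j-2}$. Far from the origin the solution still looks like the cone and carries the tube. Closer to the origin the tube has already disappeared, by $\varepsilon$-regularity. A tube carrying a nontrivial homotopy class can only end at a singularity. This combination of small energy and topology goes back to the blow-up theorem of Chen and Ding \cite{CD}. Null-homotopic boundary data made of cancelling concentrations were used for minimizing maps by Hardt and Lin \cite{HL86}.

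A second obstruction is that the flow cannot leave a minimizing cone. The link between minimality and uniqueness is discussed by Ilmanen \cite{Ilm}, and it appears for equivariant maps in the work of Germain and Rupflin \cite{GR}. Theorem \ref{main} says that if neither obstruction occurs in any dimension, then smooth expanders always exist.

We now compare with earlier results. Equivariant expanders were studied in \cite{BB,GR,GGM}. Without symmetry, smooth expanders were known for nonpositively curved targets \cite{Der} and under smallness conditions on the data \cite{DL,GWY}. Li \cite{Li1} obtained them for links contained in a regular ball and, when $n\le6$, in a closed hemisphere. Our existence proof uses minimizers of the weighted energy, which also appear in \cite{Li1}, together with the Schoen--Uhlenbeck theory \cite{SU82,SU83}. The positive half of Theorem \ref{spheres} depends on Li's sharp regularity theorem \cite{Li2}, which improves \cite{SU84,LW}.

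Section \ref{sec-prelim} collects the energy estimates and the $\varepsilon$-regularity statement that we need. Section \ref{sec-top} proves Theorem \ref{obstruction}. Section \ref{sec-min} treats minimizing cones. Section \ref{sec-est} constructs smooth expanders for regular targets and shows that uniform estimates force $\pi_2(N)=0$. Section \ref{sec-end} completes the proofs of Theorems \ref{main}, \ref{fixed} and \ref{spheres}.

\section{Preliminaries}\label{sec-prelim}

\subsection{An energy inequality and the monotonicity formula}

We write $e(u)=\frac12|\nabla u|^2$ and $k_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. The following class goes back to Feldman \cite{Fel}.

\begin{defn}\label{suitable}
A weak solution $u\in H^1_{loc}(\R^n\times[0,T),N)$ of \eqref{flow} is \emph{suitable} if $\operatorname{ess\,sup}_t\int_{B(0,R)}e(u(t))$ grows at most polynomially in $R$ and, for almost every $t$,
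\begin{align}
\int\zeta(t)\, e(u(t))+\int_0^t\!\!\int\zeta|\partial_su|^2&\le\int\zeta(0)\,e(u_0)+\int_0^t\!\!\int\big(e(u)\,\partial_s\zeta-\partial_su\cdot\nabla_{\nabla\zeta}u\big),\label{energy}\\
\int\partial_tu\cdot\nabla_Xu&=\int\big(e(u)\dv X-\partial_iX^l\,\partial_iu\cdot\partial_lu\big),\label{inner}
\end{align}
for all smooth functions $\zeta\ge0$ and vector fields $X$ with compact support in space.
\end{defn}

A smooth solution coming out of $\varphi$ is suitable: multiply the equation by $\zeta\partial_tu$ and by $\nabla_Xu$, and use the $H^1_{loc}$ convergence at $t=0$.

By \eqref{energy}, $\int_0^T\int_{B(0,R)}|\partial_tu|^2$ also grows polynomially. We may therefore use test functions which decay exponentially together with their derivatives. Set
$$\Theta(x_0,t_0):=t_0\int_{\R^n}|\nabla u_0|^2(x)\,k_{t_0}(x-x_0)\,dx .$$
The choice $\zeta=(t_0-t)k_{t_0-t}(\cdot-x_0)$ and $X=\nabla\zeta$ gives Struwe's monotonicity inequality \cite{Str}:
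\begin{equation}\label{mono}
(t_0-t)\int|\nabla u(t)|^2\,k_{t_0-t}(\cdot-x_0)\le\Theta(x_0,t_0)\qquad\text{for a.e. }t<\min\{t_0,T\}.
\end{equation}

Since $u_0$ is a cone, $\Theta(\lambda x,\lambda^2t)=\Theta(x,t)$. We estimate $\Theta$ in two ways. First, write $x=(y,z)\in\R^j\times\R^{n-j}$ with $3\le j\le n$. Since $k_t*|y|^{-2}\le C|y|^{-2}$,
\begin{equation}\label{theta1}
|\nabla u_0|\le\Lambda/|y|\quad\Longrightarrow\quad\Theta(x,t)\le C\Lambda^2\,t/|y|^2 .
\end{equation}
Second, for a measurable set $S\subset\Sp^{n-1}$ and $\omega\in\Sp^{n-1}$, put
$$\Theta_S(\omega,s):=s\int_{\{x/|x|\in S\}}|x|^{-2}\,k_s(x-\omega)\,dx.$$
For $\sigma\in S$ we have $|r\sigma-\omega|\ge\max\{|r-1|,\,c\dist(\omega,S)\}$. Integration in polar coordinates then gives
\begin{equation}\label{theta2}
\begin{aligned}
\Theta_S(\omega,s)&\le C|S|\,s^{1-n/2}&&\text{if }s\le1,\\
\Theta_S(\omega,s)&\le C_\delta|S|\min\{s^2,1\}&&\text{if }\dist(\omega,S)\ge\delta.
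\end{aligned}
\end{equation}

\subsection{An $\varepsilon$-regularity theorem}

We use the following theorem of Liu \cite{Liu}, see also \cite{Fel} for spheres. There is $\varepsilon_*=\varepsilon_*(n,N)>0$ such that a suitable solution is smooth near $(x,t)$ if
$$r^{-n}\int_{t-r^2}^{t+r^2}\int_{B(x,r)}|\nabla u|^2\le\varepsilon_*\qquad\text{for all small }r.$$
It is not needed for smooth solutions, and hence not for Theorems \ref{main}--\ref{spheres}. The next lemma is a form of Struwe's estimate \cite{Str} which refers only to the initial condition.

\begin{lemma}\label{eps}
There are $\varepsilon_0,C>0$, depending only on $n$ and $N$, with the following property. Let $u$ be suitable, let $0<t_0<T$, and assume that $\theta:=\Theta(x_0,4t_0)\le\varepsilon_0$. Then $u$ is smooth near $(x_0,t_0)$, and at this point
$$t_0|\nabla u|^2+t_0^2|\partial_tu|^2\le C\theta .$$
\end{lemma}

\begin{proof}
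By scaling let $t_0=1$. Put $Q_\rho=\overline B(x_0,\rho)\times[1-\rho^2,1]$. Let $(x,t)\in Q_{1/2}$ and $r\le1/2$. Then $k_{t+2r^2}(\cdot-x)\le Ck_4(\cdot-x_0)$. So \eqref{mono}, centred at $(x,t+2r^2)$, gives
\begin{equation}\label{morrey}
r^{2-n}\int_{B(x,r)}|\nabla u(s)|^2\le C\theta\qquad\text{for a.e. }s<T\text{ with }|s-t|<r^2 .
\end{equation}
Hence $u$ is smooth near $Q_{1/2}$ if $\varepsilon_0$ is small.

Let $\rho\in[0,\frac12)$ maximize $(\frac12-\rho)^2\max_{Q_\rho}|\nabla u|^2$. Let $e_0=\max_{Q_\rho}|\nabla u|^2$ be attained at $(x,t)$. We may assume $e_0>0$. Put $d=\frac12(\frac12-\rho)$ and $r=\min\{d,e_0^{-1/2}\}$. On $B(x,r)\times[t-r^2,t]\subset Q_{\rho+d}$ we have $|\nabla u|^2\le4e_0$, so the Bochner formula gives
$$(\partial_t-\Delta)|\nabla u|^2\le C|\nabla u|^4\le Cr^{-2}|\nabla u|^2 .$$
The mean value inequality and \eqref{morrey} yield $r^2e_0\le C\theta$. If $C\varepsilon_0<1$, this forces $r=d$, and therefore $|\nabla u|^2\le C\theta$ on $Q_{1/4}$. Interior estimates for the system satisfied by $\nabla u$ give $|\nabla^2u|^2\le C\theta$ at $(x_0,1)$. The equation then bounds $\partial_tu$.
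\end{proof}

\begin{coro}\label{coro-close}
Let $u$ be suitable and let $u_0$ be continuous on an open set $\Omega$. Assume that $\Theta(x,t)\le t/d(x)^2$ for all $x\in\Omega$ and $t>0$, where $d$ is positive and continuous. If $x\in\Omega$, $0<t<T$ and $4t\le\varepsilon_0d(x)^2$, then $u$ is smooth near $(x,t)$ and
$$|\nabla u(x,t)|\le\frac C{d(x)},\qquad|u(x,t)-u_0(x)|\le\frac{C\sqrt t}{d(x)} .$$
\end{coro}

\begin{proof}
Lemma \ref{eps} gives the first bound, and also $|\partial_su(x,s)|\le C/(d(x)\sqrt s)$ for $s\le t$. Thus $u(s)$ converges locally uniformly on $\Omega$ as $s\to0$, necessarily to $u_0$. Integrating in $s$ gives the second bound.
\end{proof}

\subsection{A Pohozaev identity}

Identities of the following type appear in \cite{DL,Der}.

\begin{lemma}\label{poho}
Let $\varphi\in H^1(\Sp^{n-1},N)$ and $E=\int|\nabla\varphi|^2$. Consider the inequalities
\begin{equation}\label{apriori}
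\int_{B(0,r)}|\nabla U|^2\le E\Big(\frac{r^{n-2}}{n-2}+r^{n-3}\Big),\qquad\int_{\Sp^{n-1}}|U(r\omega)-\varphi(\omega)|^2\,d\omega\le\frac E{r^2}.
\end{equation}
\begin{enumerate}[\rm(i)]
\item If $U\in C^\infty(\overline B(0,R),N)$ solves \eqref{static} and $U(R\,\cdot)=\varphi$ on $\Sp^{n-1}$, then \eqref{apriori} holds for $r\le R$.
\item A smooth solution of \eqref{static} on $\R^n$ is an expander coming out of $\varphi$ if and only if \eqref{apriori} holds for all $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=e^s\omega$, and set $I(s)=\int_{\Sp^{n-1}}|\nabla_\omega U|^2$ and $J(s)=\int_{\Sp^{n-1}}|\partial_sU|^2$. Equation \eqref{static} says that
$$\partial_s^2U+(n-2+\tfrac12e^{2s})\,\partial_sU+\Delta_\omega U\perp T_UN.$$
Pairing with $\partial_sU$ gives
$$(I-J)'=\big(2(n-2)+e^{2s}\big)J,\qquad\lim_{s\to-\infty}(I-J)=0 .$$
In case (i), $I(\log R)=E$. For an expander coming out of $\varphi$, the mean of $I$ over $[s,s+1]$ tends to $E$ as $s\to\infty$. In both cases monotonicity gives
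$$I\le E+J,\qquad\int(2+e^{2s})J\,ds\le E .$$
Now $\int_{B(0,r)}|\nabla U|^2=\int_{-\infty}^{\log r}e^{(n-2)s}(I+J)\,ds$, and $2e^{(n-2)s}\le r^{n-3}(2+e^{2s})$ for $s\le\log r$. This proves the first inequality. The second follows from
$$\|U(r\,\cdot)-\varphi\|_{L^2}\le\int_{s\ge\log r}J^{1/2}\,ds\le E^{1/2}\Big(\int_{\log r}^\infty e^{-2s}\,ds\Big)^{1/2}.$$

Conversely, assume \eqref{apriori} and let $u(t)=U(\cdot/\sqrt t)$. Then $u(t)\to u_0$ in $L^2_{loc}$, and
$$\int_{B(0,r)}|\nabla u(t)|^2\le\int_{B(0,r)}|\nabla u_0|^2+E\sqrt t\,r^{n-3}.$$
This gives both the strong convergence in $H^1_{loc}$ and the polynomial growth.
\end{proof}

\subsection{Energy minimizing maps}

We recall three classical facts.
\begin{enumerate}[\rm(F1)]
\item $N$ fails to be $n$-regular if and only if, for some $3\le j\le n$, there is a nonconstant smooth map $\psi:\Sp^{j-1}\to N$ whose cone minimizes energy on every ball of $\R^j$ \cite{SU82}. In particular, an $n$-regular target is $j$-regular for $j\le n$.
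\item A minimizing map with smooth boundary values on a compact manifold with smooth boundary is smooth near the boundary \cite{SU83}.
\item A sequence of minimizing maps with bounded energy has a subsequence converging strongly in $H^1_{loc}$ to a minimizing map \cite{Luc}. The convergence is smooth on compact subsets of the regular set of the limit \cite{SU82}.
\end{enumerate}

\section{A topological obstruction: proof of Theorem \ref{obstruction}}\label{sec-top}

\subsection{Construction of the links}

Every smooth map $\Sp^{n-1}\to N$ is an $H^1$ limit of smooth maps homotopic to it, each of which is constant on a small ball. So we start from a smooth map $\varphi_0$ that equals a point $p$ on an open geodesic ball $O\subset\Sp^{n-1}$. Fix a smooth map $\alpha:\R^j\to N$ which equals $p$ outside the unit ball and represents a nonzero element of $\pi_j(N,p)$.

Identify $O$ with $\R^{j-1}\times\R^{n-j}$ by a diffeomorphism, and define
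$$h(a,b):=(a,|b|^2-2)\in\R^j,\qquad S_\rho:=\{|h|\le\rho\}\subset O.$$
The map $(h,b/|b|)$ is a diffeomorphism from the compact set $S_{3/2}$ onto $\overline B{}^j(0,\frac32)\times\Sp^{n-j-1}$. For $\xi\in\Sp^{n-j-1}$, let $D_\xi$ be the closed $j$-disc $\{|h|\le1,\ b/|b|=\xi\}$.

For $0<\varepsilon\le1/4$ set
$$\varphi_\varepsilon:=\alpha(h/\varepsilon)\quad\text{on }O,\qquad\varphi_\varepsilon:=\varphi_0\quad\text{outside }O .$$
The maps $\alpha((h+\tau e_j)/\varepsilon)$, $0\le\tau\le3$, equal $p$ outside a fixed compact subset of $O$, and the last one is constant. Hence $\varphi_\varepsilon$ is homotopic to $\varphi_0$. Moreover $|S_\varepsilon|\le C\varepsilon^j$, so
$$\|\varphi_\varepsilon-\varphi_0\|_{H^1}^2\le C\varepsilon^{j-2}\to0 .$$
It therefore suffices to prove the following proposition, and to take for $\mathcal S$ the union of the $C^1$ balls that it provides.

\begin{prop}
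There is $\eta>0$ with the following property. Assume that $\varepsilon\le1/4$ and $\varepsilon^{j-2}\le\eta^{n+2}$, and let $\varphi$ be a smooth link with $\|\varphi-\varphi_\varepsilon\|_{C^1}<\eta$. Then every suitable solution coming out of $\varphi$ satisfies $\mathcal H^{n-1-j}(\Sing_t(u))>0$ for all $t\in(0,T)$.
\end{prop}

The proof takes up the rest of this section. We assume $\eta\le1/2$. The constants $c$ and $C$ do not depend on $\eta$, $\varepsilon$, $\varphi$, $u$, $t$ or $\xi$.

\subsection{Estimates on the initial condition}

We have
$$|\nabla\varphi|^2\le C\big(\eta^2+\mathbf 1_{\Sp^{n-1}\setminus O}+\varepsilon^{-2}\mathbf 1_{S_\varepsilon}\big).$$
Apply \eqref{theta1} with $y=x$ to the first term and \eqref{theta2} to the other two. This gives
\begin{align}
\Theta(\omega,s)&\le Cs&&\text{if }\tfrac12<|h(\omega)|<\tfrac32\text{ and }s>0,\label{side}\\
\Theta(\omega,4\eta^2)&\le C(\eta^4+\varepsilon^{j-2}\eta^{2-n})\le C\eta^4&&\text{if }\omega\in S_1.\label{bottom}
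\end{align}
Since $|\nabla\varphi|\le C/\varepsilon$, \eqref{theta1} also gives
\begin{equation}\label{top}
\Theta(\omega,s)\le C\varepsilon^{-2}s\qquad\text{for all }\omega\in\Sp^{n-1}\text{ and }s>0 .
\end{equation}

\subsection{The end of the tube}

Fix $t\in(0,T)$, and set $R_0=\sqrt t/\eta$ and $R_1=R_0/\varepsilon$. For $\xi\in\Sp^{n-j-1}$ consider the closed $(j+1)$-cell
$$K_\xi:=\{r\omega:\ R_0\le r\le R_1,\ \omega\in D_\xi\}.$$
If $\eta$ is small, then $u$ is smooth near $\partial K_\xi\times\{t\}$ and obeys the following estimates on the three parts of the boundary.

\emph{On the side}, where $\omega\in\partial D_\xi$, inequality \eqref{side} allows us to use Corollary \ref{coro-close} with $d(x)=c|x|$. Since $\varphi_\varepsilon(\omega)=p$, we get
$$|u(r\omega,t)-p|\le C\sqrt t/r+\eta\le C\eta.$$

\emph{On the inner face} $R_0D_\xi$ we have $\Theta(R_0\omega,4t)=\Theta(\omega,4\eta^2)$. Lemma \ref{eps} and \eqref{bottom} give
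$$|\nabla u(R_0\omega,t)|\le C\eta^2/\sqrt t=C\eta/R_0.$$
This face has intrinsic diameter at most $CR_0$, and its boundary lies in the side. Hence $|u(\cdot,t)-p|\le C\eta$ on it.

\emph{On the outer face} $R_1D_\xi$, inequality \eqref{top} allows us to use Corollary \ref{coro-close} with $d(x)=c\varepsilon|x|$. We get
$$|u(R_1\omega,t)-\varphi_\varepsilon(\omega)|\le C\sqrt t/(\varepsilon R_1)+\eta\le C\eta.$$

Let $g:\partial K_\xi\to N$ equal $\varphi_\varepsilon(\omega)$ on the outer face and $p$ elsewhere. It represents $\pm[\alpha]$, so it is not null-homotopic. We have shown that $|u(\cdot,t)-g|\le C\eta$ on $\partial K_\xi$. For small $\eta$, the nearest point projection onto $N$ provides a homotopy between these two maps. So $u(\cdot,t)|_{\partial K_\xi}$ has no continuous extension to $K_\xi$, and $K_\xi$ meets $\Sing_t(u)$.

This holds for every $\xi$. The map $\bigcup_\xi K_\xi\to\Sp^{n-j-1}$ that sends $K_\xi$ to $\xi$ is Lipschitz, and its restriction to $\Sing_t(u)$ is onto. Therefore $\mathcal H^{n-1-j}(\Sing_t(u))>0$. \qed

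\section{Minimizing cones}\label{sec-min}

\subsection{A rigidity statement}

\begin{prop}\label{rigid}
Let $3\le j\le n$. Let $\psi:\Sp^{j-1}\to N$ be smooth and nonconstant, and assume that $v_0(y)=\psi(y/|y|)$ minimizes energy on every ball of $\R^j$. Then no smooth solution comes out of the cone $u_0(y,z)=v_0(y)$ on $\R^j\times\R^{n-j}$.
\end{prop}

\begin{proof}
Suppose that $u$ is such a solution. By scaling we may take $T>1$, and we only consider $t\le1$. Put $w=u-u_0$.

We first show that $w$ decays exponentially in $y$. By \eqref{theta1} and Corollary \ref{coro-close}, there is $R_0$ such that, on $\{|y|\ge R_0\}$, the gradient of $u$ is bounded and $w(t)\to0$ uniformly as $t\to0$. The map $u_0$ is smooth and harmonic on this set. Hence, on this set,
$$|\partial_tw-\Delta w|\le C(|w|+|\nabla w|),\qquad(\partial_t-\Delta)|w|^2\le C_1|w|^2 .$$
Compare the bounded function $|w|^2$ with a multiple of the supersolution $e^{(C_1+1)t-|y|}$. This gives $|w|\le Ce^{-|y|/2}$. Extend $w$ by zero to negative times and apply the interior parabolic $L^q$ estimates with $q>n+2$. For $x=(y,z)$ with $|y|\ge R_0+2$ we obtain
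\begin{equation}\label{decay}
\sup_{B(x,1)\times(0,1]}\big(|w|+|\nabla w|\big)+\|\partial_tu\|_{L^2(B(x,1)\times(0,1))}\le Ce^{-|y|/2}.
\end{equation}

Let $\rho(z)=\exp(-\sqrt{1+|z|^2})$, so that $|\nabla\rho|\le\rho$. If $j=n$, then $\rho$ is a constant. By \eqref{decay} and the polynomial growth of the energy, the quantities
$$\mathcal E(t):=\int\big(e(u(t))-e(u_0)\big)\rho,\qquad G(t):=\frac12\int|\nabla_zu(t)|^2\rho$$
are well defined and bounded. Let $\chi$ be a cut-off function on $\R^j$ which equals $1$ on $B(0,1)$ and is supported in $B(0,2)$. Use \eqref{energy} with $\zeta=\rho(z)\chi(y/R)$ and let $R\to\infty$. The term containing $\nabla\chi$ tends to zero by \eqref{decay}. Young's inequality then gives
\begin{equation}\label{rel}
\mathcal E(t)+\frac12\int_0^t\!\!\int|\partial_su|^2\rho\le\int_0^tG(s)\,ds .
\end{equation}

Now fix $z$ and $t$, and let $\Pi$ be the nearest point projection onto $N$. For large $R$, the map $y\mapsto\Pi\big(v_0(y)+\chi(y/R)\,w(y,z,t)\big)$ is a competitor for $v_0$ on $B(0,2R)$. Letting $R\to\infty$ and using \eqref{decay}, we find
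$$\int_{\R^j}\big(|\nabla_yu|^2(y,z,t)-|\nabla v_0|^2(y)\big)\,dy\ge0 .$$
Thus $\mathcal E\ge G$. By \eqref{rel} and Gronwall's inequality, $G=0$ and $\partial_tu=0$. So $u(t)=u_0$, which is discontinuous. This is a contradiction.
\end{proof}

\subsection{Two null-homotopic minimizing cones}

The first example is due to J\"ager and Kaul \cite{JK}.

\begin{lemma}\label{equator}
If $k\ge n\ge7$, the map $v_0(x)=(x/|x|,0)\in\Sp^k$ minimizes energy on every ball of $\R^n$.
\end{lemma}

\begin{proof}
If $v_0+w$ is a competitor, then $2v_0\cdot w=-|w|^2$. Since $-\Delta v_0=(n-1)|x|^{-2}v_0$,
$$\int\big(|\nabla(v_0+w)|^2-|\nabla v_0|^2\big)=\int\Big(|\nabla w|^2-\frac{n-1}{|x|^2}|w|^2\Big).$$
This is nonnegative by Hardy's inequality, because $(n-2)^2/4\ge n-1$.
\end{proof}

The second example is three-dimensional. It is modelled on the equator maps into ellipsoids studied by Baldes \cite{Bal} and H\'elein \cite{Hel}.

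\begin{prop}\label{cigar}
For an integer $\ell\ge1$ let
$$N_\ell=\{(v,h)\in\R^3\times\R:\ |v|^2+(h/\ell)^{2\ell}=1\}.$$
If $\ell$ is large, no smooth solution comes out of the null-homotopic link $\Sp^2\ni\omega\mapsto(\omega,0)\in N_\ell$.
\end{prop}

\begin{proof}
By Proposition \ref{rigid} it is enough to show that the cone over this link is minimizing. Let $V=(v,h)$ be a minimizer on $B=B(0,1)\subset\R^3$ with these boundary values. We must prove that $\int_B|\nabla V|^2\ge8\pi$.

The vector $\nu=(v,(h/\ell)^{2\ell-1})$ is normal to $N_\ell$, and $|\nu|\le1$. The Euler--Lagrange equation is $-\Delta V=\Lambda\nu$, where
$$\Lambda=|\nu|^{-2}\Big(|\nabla v|^2+\tfrac{2\ell-1}{\ell}(h/\ell)^{2\ell-2}|\nabla h|^2\Big)\ge|\nabla v|^2.$$
Testing its last component with $h\in H^1_0\cap L^\infty$ gives
\begin{equation}\label{height}
\int_B|\nabla h|^2\ge\ell\int_B(1-|v|^2)|\nabla v|^2 .
\end{equation}

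Next we project $v$ to $\Sp^2$ by the averaging method of Hardt and Lin \cite{HL87}. Let $\chi$ be a cut-off function on $\R^3$ which equals $1$ on $B(0,\frac12)$ and is supported in $B(0,\frac34)$. For $|b|<\frac14$ set
$$P_b(v)=\frac{v-\chi(v)b}{|v-\chi(v)b|}.$$
The operator norm of $DP_b(v)$ is at most $|v-b|^{-1}$ for $|v|<\frac12$, at most $C$ for $\frac12\le|v|\le\frac34$, and at most $|v|^{-1}$ for $|v|>\frac34$. So for $|v|\le1$ the mean of $\|DP_b(v)\|^2$ over $b$ is at most $1+C_0(1-|v|^2)$, with $C_0$ an absolute constant.

Hence, for some $b$, the map $P_b\circ v$ lies in $H^1(B,\Sp^2)$, equals the identity on $\partial B$, and satisfies
$$\int_B|\nabla(P_b\circ v)|^2\le\int_B|\nabla v|^2+C_0\int_B(1-|v|^2)|\nabla v|^2 .$$
The left side is at least $8\pi$, because $x/|x|$ minimizes energy among maps into $\Sp^2$ \cite{BCL}. If $\ell\ge C_0$, the right side is at most $\int_B|\nabla V|^2$ by \eqref{height}.
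\end{proof}

\section{A priori estimates for expanders}\label{sec-est}

\subsection{Regular targets}

\begin{prop}\label{exist}
Assume that $N$ is $n$-regular. Then every smooth $\varphi:\Sp^{n-1}\to N$ with $\int|\nabla\varphi|^2\le E$ has a smooth expander with $\sup_{B(0,r)}|\nabla U|\le C(r,E,n,N)$ for all $r$.
\end{prop}

\begin{proof}
Let $U_R$ minimize $\int_{B(0,R)}|\nabla U|^2e^{|x|^2/4}$ among maps in $H^1(B(0,R),N)$ that agree with $u_0$ on the boundary. This class contains $u_0$. The functional is the Dirichlet energy of the metric $e^{|x|^2/(2n-4)}\,dx^2$, and its Euler--Lagrange equation is \eqref{static}.

By $n$-regularity and (F2), $U_R$ is smooth up to the boundary. By Lemma \ref{poho}(i) it satisfies \eqref{apriori}.

Fix $r$, and consider all these maps for $R\ge2r$ and for all links of energy at most $E$. Their energies on $B(0,2r)$ are uniformly bounded. Every limit given by (F3) is minimizing, hence smooth. So this family is precompact in $C^\infty(\overline B(0,r))$.

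For a fixed link, a diagonal subsequence of $U_R$ therefore converges in $C^\infty_{loc}$ to a solution $U$ of \eqref{static}. It satisfies the stated gradient bounds and \eqref{apriori}. By Lemma \ref{poho}(ii), it comes out of $\varphi$.
\end{proof}

\subsection{Failure of the estimates when $\pi_2(N)\neq0$}

For $j=2$ the tubes of Section \ref{sec-top} do not have small energy. We show instead that they stay thin.

\begin{prop}\label{pi2}
If $\pi_2(N)\ne0$, then statement {\rm(b)} of Theorem \ref{fixed} is false for every $n\ge3$.
\end{prop}

\begin{proof}
Write $x=(y,z)\in\R^2\times\R^{n-2}$. Let $\alpha:\R^2\to N$ be smooth, equal to $p$ outside the unit disc, and nontrivial in $\pi_2(N,p)$. For $\varepsilon\le1/4$ consider the cones
$$u_0^\varepsilon(x)=\alpha\Big(\frac{y}{\varepsilon|x|}\Big).$$
Their links have uniformly bounded energy. They are null-homotopic because they factor through $\R^2$. Assume (b), and let $u=u^\varepsilon$ be the corresponding expanders.

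Let $\rho(x)=\exp(-\sqrt{1+|x|^2})$ and $\zeta=|y|^2\rho$. We have
$$|\nabla_y\rho|\le|y|\rho,\qquad|\nabla\rho|+|\nabla^2\rho|\le C\rho,\qquad4e(u)-2|\nabla_yu|^2=2|\nabla_zu|^2.$$
Consequently
$$e(u)\Delta\zeta-\partial_i\partial_l\zeta\,\partial_iu\cdot\partial_lu\ \ge\ 2\rho|\nabla_zu|^2-C\rho\,|y|\,|\nabla u|\,|\nabla_zu|-C\zeta e(u)\ \ge\ -C\zeta e(u).$$
Combine \eqref{energy} with \eqref{inner} for $X=\nabla\zeta$, and apply Gronwall's inequality. For $t\le1$ this gives
\begin{equation}\label{thin}
\int\zeta\, e(u^\varepsilon(t))\le C\int\zeta\, e(u_0^\varepsilon)\le C\int_{\{|y|\le\varepsilon|x|\}}\rho\le C\varepsilon^2 .
\end{equation}

Fix a unit vector $z_0$, and let $D=\{(y,z_0):|y|\le1\}$. By \eqref{theta2}, we have $\Theta(x,t)\le Ct$ near $\partial D$, uniformly in $\varepsilon$. Given $\delta>0$, Corollary \ref{coro-close} therefore provides $t_0\in(0,1)$, independent of $\varepsilon$, such that
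$$|u^\varepsilon-p|\le\delta\qquad\text{on }\partial D\times[0,t_0].$$
For each $\varepsilon$, the same corollary and \eqref{theta1} show that $u^\varepsilon$ is continuous on $D\times[0,t_0]$.

By (b), the maps $u^\varepsilon(t_0)$ are uniformly Lipschitz on compact sets. By \eqref{thin}, their limits as $\varepsilon\to0$ are constant. Hence $|u^\varepsilon(t_0)-p|\le2\delta$ on $D$ for small $\varepsilon$.

If $\delta$ is small, the restriction of $u^\varepsilon$ to the boundary of the cell $D\times[0,t_0]$ is thus homotopic to the map which equals $u_0^\varepsilon$ on $D\times\{0\}$ and $p$ elsewhere. That map represents $\pm[\alpha]\neq0$. This contradicts the continuity of $u^\varepsilon$ on the cell.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{fixed} and \ref{spheres}}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{exist} shows that (c) implies (a), and (a) trivially implies (b). Assume (b). Theorem \ref{obstruction}, applied with $n=j+1$ in the trivial homotopy class, gives $\pi_j(N)=0$ for all $j\ge3$. The universal cover $\widetilde N$ is then a finite-dimensional $K(G,2)$, where $G=\pi_2(N)$.

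This forces $G=0$. Indeed, Miller's theorem \cite{Mil} says that, for each prime $q$, the space of pointed maps from $B(\mathbb Z/q)$ to a connected finite-dimensional CW complex is weakly contractible. For the target $K(G,2)$, the fundamental group of this space is $\operatorname{Hom}(\mathbb Z/q,G)$. So $G$ is torsion-free. If $G\neq0$, then $G\otimes\mathbb Q\ne0$, and
$$H_{2i}(K(G,2);\mathbb Q)\cong\operatorname{Sym}^i(G\otimes\mathbb Q)\neq0\qquad\text{for all }i.$$
This is impossible in finite dimensions. Hence $N$ is aspherical.

If (c) were false, (F1) would give a nonconstant smooth map $\psi:\Sp^{j-1}\to N$, with $j\ge3$, whose cone is minimizing. It is null-homotopic because $N$ is aspherical. Proposition \ref{rigid} with $n=j$ then contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Assume (c). Proposition \ref{exist} gives (b) and the second part of (a). By (F2) and $3$-regularity, every smooth map $\Sp^2\to N$ has a smooth minimizing extension to the ball. Thus $\pi_2(N)=0$.

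Now assume that (c) is false, and let $\psi:\Sp^{j-1}\to N$ be given by (F1). We show that (a) and (b) are both false. There are three cases.

\emph{Case 1: $\psi$ is not null-homotopic and $j\ge4$.} Then $\pi_{j-1}(N)\neq0$ with $3\le j-1\le n-1$. Theorem \ref{obstruction} gives a null-homotopic link on $\Sp^{n-1}$ that has no smooth expander.

\emph{Case 2: $\psi$ is not null-homotopic and $j=3$.} Then $\pi_2(N)\ne0$, so (a) is false. Statement (b) is false by Proposition \ref{pi2}.

\emph{Case 3: $\psi$ is null-homotopic.} Proposition \ref{rigid} in dimension $j$ shows that (a) is false. Let $v_0$ be the cone over $\psi$, and choose a smooth map $\beta:\R^j\to N$ that equals $v_0$ outside the unit ball. For $\omega=(y,z)\in\Sp^{n-1}\subset\R^j\times\R^{n-j}$ define
$$\varphi_\varepsilon(\omega)=\beta(y/\varepsilon),\qquad\varphi(\omega)=v_0(y).$$
The links $\varphi_\varepsilon$ are smooth and null-homotopic. They agree with $\varphi$ outside $\{|y|\le\varepsilon\}$, and on this set both maps have energy $O(\varepsilon^{j-2})$. So $\varphi_\varepsilon\to\varphi$ in $H^1$.

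Suppose that (b) holds, and let $U_\varepsilon$ be the corresponding expanders. By elliptic estimates, a subsequence converges in $C^\infty_{loc}$ to a solution $U$ of \eqref{static}. The inequalities \eqref{apriori} pass to the limit, so $U$ comes out of $\varphi$ by Lemma \ref{poho}(ii). This contradicts Proposition \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
Li \cite{Li2} proved that the singular set of a stable stationary harmonic map into $\Sp^k$ has codimension at least $k+1$ if $3\le k\le6$, and at least $7$ if $k\ge7$. Minimizing cones are stable and stationary. So, by (F1), $\Sp^k$ is $n$-regular when $3\le n\le\min\{k,6\}$, and Proposition \ref{exist} gives smooth expanders.

Let $n>\min\{k,6\}$. Since $(n,k)\ne(3,2)$, we have $n\ge4$.

If $k\le n-1$, put $j=\max\{k,3\}\le n-1$. Then $\pi_j(\Sp^k)\cong\mathbb Z$, and Theorem \ref{obstruction} gives an open set of null-homotopic links out of which no smooth solution comes.

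If $k\ge n$, then $n\ge7$. The inclusion $\Sp^{n-1}\subset\Sp^k$ is null-homotopic, and no smooth solution comes out of it, by Lemma \ref{equator} and Proposition \ref{rigid}.
\end{proof}

\end{document}
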